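# Square-Root Regret Bounds for Low-Rank MDPs with Unknown Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study episodic reinforcement learning when the state space is arbitrarily large and the transitions are linear in features that the learner does not know. The learner can access its model class only through a maximum likelihood oracle. We show that $\tilde O(\sqrt T)$ regret is achievable over $T$ episodes of length $H$, using only $H+O(\log\log T)$ policy updates. Given a strictly safe baseline, the same algorithm satisfies any number of constraints in every episode with high probability. The algorithm adapts a two-round optimization idea from online fair division: it first finds a good safe policy, and then searches the nearly optimal safe policies for those that explore the most. We also obtain $\tilde O(\sqrt T)$ regret for adversarial rewards with full information. To our knowledge, the best previous rate in both settings was $\tilde O(T^{2/3})$, even without constraints.

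## 1 Introduction

Learning a representation while acting is a central problem in reinforcement learning. Its standard model is the low-rank Markov decision process (MDP), in which the next state depends on the current state and action only through an unknown $d$-dimensional feature vector. For example, consider a clinic that treats each patient over several visits. The state is the full medical record, so almost no state occurs twice. However, the response to treatment may depend on a few hidden factors, which the clinic can hope to learn.

A practical algorithm cannot search through all candidate representations. The usual requirement is therefore that it be *oracle-efficient*: it may fit a model by maximum likelihood, and it may plan in a model that it has fitted. Algorithms of this kind can find a nearly optimal policy, but they explore by taking uniformly random actions. For the clinic, this means giving random treatments to real patients. Balancing the cost of these episodes against the accuracy of the final policy leads to regret of order $T^{2/3}$.

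The clinic has two further concerns. It must keep expected side effects within fixed limits for every patient, including those who arrive early. It can also revise its protocol only a few times. Both concerns restrict how it may explore.

In this paper, we show that an oracle-efficient algorithm can achieve the optimal $\sqrt T$ rate, and that it can do so under both restrictions.

### 1.1 Our Contributions

Our main result is an oracle-efficient algorithm for low-rank MDPs with $\tilde O(\sqrt T)$ regret (Theorem 3.1). It runs in $H+O(\log\log T)$ batches and refits its model once per batch. If there are constraints, then with high probability it satisfies all of them in every episode. The regret bound depends on neither the number of states nor the number of constraints.

The key idea comes from Schiffer and Zhang (2025), who study online fair division. After computing a good fair allocation, they maximize each coordinate over the fair and nearly optimal allocations, and play the average of the maximizers. We show how to carry out this second round when the coordinates are too many to list and are known only through an estimated model.

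We complement this with a result for adversarial rewards that are revealed after each episode. There we obtain $\tilde O(\sqrt T)$ regret (Theorem 5.1), improving the $\tilde O(T^{2/3})$ bound of Liu et al. (2024). The exponent $1/2$ is optimal in both theorems, because a two-armed Bernoulli bandit is a low-rank MDP with $d=H=2$.

### 1.2 Related Work

Our model and oracles follow Agarwal et al. (2020) and Uehara et al. (2022). The latter find an $\epsilon$-optimal policy in $\tilde O(\epsilon^{-2})$ episodes, which gives $\tilde O(T^{2/3})$ regret by exploring and then committing. Mhammedi et al. (2023) give a model-free algorithm, also with a sample complexity guarantee. For fixed rewards, $\sqrt T$ regret is known to be statistically possible (Dong et al., 2020; Xie et al., 2023). Those algorithms optimize over all hypotheses consistent with the data, which a likelihood oracle does not provide.

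For adversarial rewards with full information, Zhao et al. (2023) proved a $T^{5/6}$ upper bound and a $\sqrt T$ lower bound. Liu et al. (2024) improved the upper bound to $T^{2/3}$. Square-root rates are known when the features are given (Sherman et al., 2024; Kulkarni et al., 2026).

Safety in every episode has mostly been studied in tabular MDPs (Liu et al., 2021; Yu et al., 2024; Zuo and Stradi, 2026), and we borrow the standard device of mixing with a baseline. Kitamura et al. (2025) obtain $\tilde O(\sqrt T)$ regret with known features and one constraint. Their setting is incomparable to ours, as they need no model class. With unknown features, R. Huang et al. (2023) bound the sample complexity of safe reward-free exploration, and Zhou et al. (2026) study primal-dual methods.

Several of our tools have earlier sources.

- Exploring among nearly optimal policies, with errors proportional to suboptimality, goes back to contextual bandits (Dudík et al., 2011; Agarwal et al., 2014; Simchi-Levi and Xu, 2022).
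- Zhang et al. (2022) use a related design to learn tabular MDPs in $O(H+\log\log T)$ batches. The doubly logarithmic term is necessary even for bandits (Gao et al., 2019).
- Our covers are barycentric spanners (Awerbuch and Kleinberg, 2008), as used in low-rank MDPs by A. Huang et al. (2023) and Mhammedi et al. (2023).
- Our greedy step is a constrained form of the coverage procedure of Amortila et al. (2024).
- Our warm-up truncates the model layer by layer, in the spirit of A. Huang et al. (2023) and Qian et al. (2024).

## 2 Model

There is a finite state space $\mathcal S$, which may be arbitrarily large, and there are $A\ge2$ actions. Each of $T\ge4$ episodes starts at a fixed state $s_1$. At step $h\in[H]$, the learner takes an action $a_h$ and observes $s_{h+1}\sim P_h(\cdot\mid s_h,a_h)$.

For each $h$, the learner has a class $\mathcal M_h$ of at most $N$ probability kernels of the form
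$$M_h(s'\mid s,a)=\langle\phi(s,a),\mu(s')\rangle,\qquad \phi(s,a),\mu(s')\in\mathbb R^d.$$
We assume $P_h\in\mathcal M_h$. Both $\phi$ and $\mu$ vary over the class. A *model* is a sequence of $H$ kernels. To *stop* a model outside sets $G_1,\dots,G_H$ means to send it to an absorbing state $\dagger$ whenever $s_h\notin G_h$. On $\mathcal S$, this amounts to setting $\phi$ to zero outside $G_h$.

There are known reward functions $r^0,\dots,r^L$ with $r^\ell_h(s,a)\in[0,1/H]$. They need not be linear. A *policy* is a randomized Markov policy, and $V_\ell(\pi)\in[0,1]$ is its expected total reward under $r^\ell$. The learner may also play a *mixed policy*, which draws a policy at the start of the episode. Its value is the corresponding average.

The learner has two oracles.

- The **likelihood oracle** returns, for each $h$, the kernel in $\mathcal M_h$ that maximizes the likelihood of all step-$h$ transitions observed so far. We call the result a *fitted model*.
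- The **planning oracle** takes a possibly stopped model made of fitted kernels, together with a reward function. It returns an optimal deterministic policy, or the action-value function of a given policy. It does not interact with the environment.

Arithmetic, and evaluating a returned function at one state, have unit cost.

### 2.1 Regret and Problem Formulation

The objective is $V_0$, and the other rewards define constraints with thresholds $c_\ell\in[0,1]$.

**Definition 2.1.** A policy or mixed policy $\pi$ is *safe* if $V_\ell(\pi)\ge c_\ell$ for all $\ell\in[L]$.

The learner knows a baseline policy $\pi^b$ and a number $\xi\in(0,1]$ with $V_\ell(\pi^b)\ge c_\ell+\xi$ for all $\ell\in[L]$. The unconstrained problem is the case $L=0$, $\xi=1$, with any baseline.

**Definition 2.2.** Let $\pi^*$ maximize $V_0$ among safe policies, and let $V^*=V_0(\pi^*)$. The *regret* of playing $\pi_1,\dots,\pi_T$ is $\sum_t\big(V^*-V_0(\pi_t)\big)$.

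**Problem 1.** Design an algorithm that uses polynomially many oracle calls and, with probability $1-\delta$, is safe in every episode and has regret $\tilde O(\sqrt T)$. The bound should be polynomial in $d,A,H,\log N,1/\xi$ and independent of $|\mathcal S|$.

### 2.2 Notation

We write $q^{M,\pi}_h(s,a)$ and $q_h^{M,\pi}(s)$ for the visitation probabilities of $\pi$ in model $M$, and $p^\pi=q^{P,\pi}$. The set $\mathcal Q(M)$ of all $q^{M,\pi}$ is a polytope. Each $q\in\mathcal Q(M)$ is realized in $M$ by the policy $q_h(s,a)/q_h(s)$, defined arbitrarily where $q_h(s)=0$. We call this the *policy of $q$*. Values in a fitted model $\hat P$ are linear functions $\hat V_\ell(q)$.

For a convex set $\mathcal C\subseteq\mathcal Q(M)$, a *half-maximizer* of $u$ is a point $q\in\mathcal C$ with $|\langle u,q\rangle|\ge\frac12\max_{q'\in\mathcal C}|\langle u,q'\rangle|$. A *cover of $\mathcal C$ at step $h$* is a list $q^1,\dots,q^d\in\mathcal C$ with
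$$q_h(s)\le4\sum_i q^i_h(s)\qquad\text{for all }q\in\mathcal C,\ s\in\mathcal S.$$
Appendix D shows how to compute both.

Let $D_h(M,M')(s,a)=\|\sqrt{M_h(\cdot\mid s,a)}-\sqrt{M'_h(\cdot\mid s,a)}\|_2$. Let $\mathrm{dist}_\pi(M,M')$ be the same distance between the laws of the whole trajectory under $\pi$. These distances are upper bounds on the corresponding total variation distances. For any function $g$ of the trajectory with values in $[0,1]$, the triangle inequality gives
$$\Big|\sqrt{\mathbb E^M_\pi g}-\sqrt{\mathbb E^{M'}_\pi g}\Big|\le \mathrm{dist}_\pi(M,M'),\quad\text{and so}\quad \mathbb E^M_\pi g\le2\,\mathbb E^{M'}_\pi g+2\,\mathrm{dist}_\pi(M,M')^2.\tag{1}$$
Finally, set
$$\beta=2\ln\frac{2NH}{\delta},\qquad \Gamma=H^3\sqrt{d^3(A+H^2)\beta},\qquad J=dAHT,$$
$$\lambda=\ln(1+J),\qquad K=\lceil\log_2\log_2T\rceil .$$

## 3 Main Results

### 3.1 Algorithm Overview

**Theorem 3.1.** *With probability at least $1-\delta$, Algorithm 1 is safe in every episode and has regret*
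$$O\!\left(\frac{K\lambda\,\Gamma\sqrt T}{\xi}+\frac{\Gamma^2}{\xi^3}\right).$$
*It uses at most $H+K+1$ batches, $H+K$ likelihood calls, and $\mathrm{poly}(T,d,A,H,L)$ planning calls and other operations. Without constraints, the regret is $\tilde O\big(d^{3/2}H^3\sqrt{(A+H^2)T\log N}\big)$.*

Here a batch is a block of episodes that all use one policy or mixed policy. The algorithm starts with a warm-up of $H$ batches. Each later batch is planned by two rounds of optimization in the latest fitted model. The first round finds a good policy that satisfies the constraints with some slack. The second round spends part of that slack on exploration. The algorithm ends as soon as $T$ episodes have been played.

> **Algorithm 1: Two-Round Exploration**
>
> Set $\epsilon_*=\Gamma/(\xi\sqrt T)$ and $\epsilon_1=1/4$. If $\epsilon_*>1/4$, play $\pi^b$ throughout.
>
> Otherwise, run Algorithm 2 with $\rho^2=2^{-13}\,\xi\min\{\xi,\epsilon_*\}/(dH^2)$.
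>
> For $k=1,\dots,K+1$, let $\hat P$ be the latest fitted model and let $\epsilon=\epsilon_k$.
>
> 1. *First round.* Find a feasible $\hat q$ whose objective value is within $\epsilon$ of the optimum of
> $$\max_{q\in\mathcal Q(\hat P)}\hat V_0(q)\quad\text{s.t.}\quad \hat V_\ell(q)\ge c_\ell+2\xi\epsilon\quad\forall\ell\in[L].\tag{2}$$
> Define
> $$\mathcal C=\{q\in\mathcal Q(\hat P):\ \hat V_0(q)\ge\hat V_0(\hat q)-\epsilon,\ \ \hat V_\ell(q)\ge c_\ell+\xi\epsilon\ \ \forall \ell\in[L]\}.$$
> 2. *Second round, states.* For each $h$, compute a cover $q^{h,1},\dots,q^{h,d}$ of $\mathcal C$ at step $h$. Let $\nu_h(s)=4\sum_iq_h^{h,i}(s)$.
> 3. *Second round, actions.* Let $W^0=0$. For $j=1,\dots,J$, let $y^j\in\mathcal C$ be a half-maximizer of $u^{j-1}$ and set $W^j=W^{j-1}+y^j$. Here
> $$u^j_h(s,a)=\frac{\nu_h(s)}{\nu_h(s)+W^j_h(s,a)},\qquad 0/0=0.$$
> 4. Let $\kappa$ be the policy of $\ \bar q=\frac1{2dH}\sum_{h,i}q^{h,i}+\frac1{2J}W^J$.
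> 5. If $k\le K$, set $\epsilon_{k+1}=\sqrt{\epsilon_k\epsilon_*}$, play $\kappa$ for $n_k=\lceil2^{24}dAH^2\beta\lambda/(\xi\epsilon_{k+1})^2\rceil$ episodes, and refit. If $k=K+1$, play $\kappa$ until the end.

> **Algorithm 2: Warm-Up with accuracy $\rho\in(0,1]$**
>
> Set $n=\lceil2^{17}dH^3(A+H^2)\beta/\rho^2\rceil$. For $h=1,\dots,H$:
>
> 1. Let $\bar M$ have kernels $\bar P_1,\dots,\bar P_{h-1}$ and be stopped outside $G_1,\dots,G_{h-1}$. Its later kernels are irrelevant. Compute policies $\pi^{h,1},\dots,\pi^{h,d}$ that form a cover of $\mathcal Q(\bar M)$ at step $h$, and make them uniformly random from step $h$ on. Let $m_h(s)=\sum_iq_h^{\bar M,\pi^{h,i}}(s)$.
> 2. For $\lceil dn/\xi\rceil$ episodes, play each $\pi^{h,i}$ with probability $\xi/d$, and play $\pi^b$ otherwise.
> 3. Fit a model $\tilde P$. Set $\bar P_h=\tilde P_h$ and
> $$\tilde w_h(s)=\sum_iq_h^{\tilde P,\pi^{h,i}}(s),\qquad G_h=\{s\in\mathcal S:m_h(s)\le8\tilde w_h(s)\}.$$

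### 3.2 Algorithm Intuition

Uniform exploration makes the model accurate for every policy. This is more than we need, since a policy that is far from optimal only has to be estimated well enough to see that it is bad. We therefore explore only inside $\mathcal C$, where every episode is safe and costs $O(\epsilon)$.

Suppose first that there were few states and that visitation probabilities were known. We could then follow Schiffer and Zhang (2025) exactly, maximizing each $q_h(s,a)$ over $\mathcal C$ and averaging. The average would dominate every point of $\mathcal C$ up to a factor $|\mathcal S|AH$. Low rank lets us remove $|\mathcal S|$. State distributions lie in a $d$-dimensional space, so $d$ well-chosen maximizers dominate all of them (step 2). Actions have no such structure, but step 3 covers them in a second-moment sense.

The main difficulty is that all of this takes place in $\hat P$. The policy $\kappa$ may appear to visit states that it rarely reaches. The warm-up ensures that these states have mass $O(\rho^2)$ under $\bar q$. Second-moment coverage alone would still allow another policy to put mass of order $\rho$ there. The pointwise domination from step 2 keeps that mass at order $\rho^2$. This distinction is what gives the $\sqrt T$ rate, because about $\sqrt T$ warm-up episodes achieve $\rho^2\approx T^{-1/2}$ but only $\rho\approx T^{-1/4}$.

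## 4 Properties of Low-Rank MDPs

The proof of Theorem 3.1 rests on three lemmas. They use a single random event $\mathcal E$, on which every model $\hat P$ fitted after any number $t$ of episodes satisfies
$$\sum_{\tau\le t}\mathbb E^P_{\pi_\tau}\big[D_h(\hat P,P)^2(s_h,a_h)\big]\le\beta\qquad\text{for all }h.\tag{3}$$
Appendix A shows that $\Pr(\mathcal E)\ge1-\delta$.

The first lemma says that a warm-up of length proportional to $1/\rho^2$ gives accuracy $\rho$ for all policies at once. Its proof is in Appendix B.

**Lemma 4.1.** *Algorithm 2 is safe and lasts $O(\Gamma^2/(\xi dH^2\rho^2))$ episodes. On $\mathcal E$, every model $\hat P$ fitted at or after its end satisfies $\mathrm{dist}_\pi(\hat P,P)\le\rho$ for every policy $\pi$.*

We use this lemma through the following consequence of (1). Let $x$ and $x'$ be the distributions of $s_h$ under one policy in the two models, in either order, and let $B=\{s:x(s)>4x'(s)\}$. Then $\frac12\sqrt{x(B)}\le\sqrt{x(B)}-\sqrt{x'(B)}\le\rho$, so
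$$x(B)\le4\rho^2.\tag{4}$$

The second lemma describes $\mathcal C$. Define the *deficit* of a policy by
$$\Delta(\pi)=\max\Big\{0,\ V^*-V_0(\pi),\ \max_{\ell\in[L]}\frac{c_\ell-V_\ell(\pi)}{\xi}\Big\}.$$
We call $\hat P$ *$\epsilon$-accurate* if $|\hat V_\ell(\pi)-V_\ell(\pi)|\le\xi(\epsilon+\Delta(\pi))/10$ for all policies $\pi$ and all $\ell\in\{0,\dots,L\}$.

**Lemma 4.2.** *Suppose that $\hat P$ is $\epsilon$-accurate and $\epsilon\le1/4$.*

1. *The baseline satisfies the constraints of LP (2) with slack at least $\xi/4$.*
2. *The policy of every $q\in\mathcal C$ is safe and has deficit at most $6\epsilon$.*
3. *For every policy $\pi$, we have $(1-\theta)\hat q+\theta q^{\hat P,\pi}\in\mathcal C$, where $\theta=\epsilon/(3(\epsilon+\Delta(\pi)))$.*

*Proof.* Since $\Delta(\pi^b)\le1$, we have $\hat V_\ell(\pi^b)\ge c_\ell+0.8\xi$ for $\ell\in[L]$. This proves part 1.

Since $\Delta(\pi^*)=0$, the model errs by at most $0.1\xi\epsilon$ on $\pi^*$. The point $(1-3\epsilon)q^{\hat P,\pi^*}+3\epsilon q^{\hat P,\pi^b}$ therefore has $\hat V_\ell\ge c_\ell+2.3\xi\epsilon$ and $\hat V_0\ge V^*-3.1\epsilon$. It is feasible for LP (2), so $\hat V_0(\hat q)\ge V^*-4.1\epsilon$.

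Let $\pi$ be the policy of some $q\in\mathcal C$, and write $\Delta=\Delta(\pi)$. Accuracy gives
$$V^*-V_0(\pi)\le5.1\epsilon+0.1(\epsilon+\Delta),\qquad \frac{c_\ell-V_\ell(\pi)}\xi\le-\epsilon+0.1(\epsilon+\Delta).$$
Hence $\Delta\le5.2\epsilon+0.1\Delta$, and so $\Delta\le6\epsilon$. The right side of the second inequality is then negative. This proves part 2.

In particular, the policy of $\hat q$ is safe, so $\hat V_0(\hat q)\le V^*+0.7\epsilon$. For an arbitrary policy $\pi$ with deficit $\Delta$, it follows that
$$\hat V_0(\pi)\ge\hat V_0(\hat q)-0.8\epsilon-1.1\Delta,\qquad \hat V_\ell(\pi)\ge(c_\ell+2\xi\epsilon)-\xi(2.1\epsilon+1.1\Delta).$$
Part 3 follows because $\theta(2.1\epsilon+1.1\Delta)\le\epsilon$. ∎

The third lemma is the reason for the second round. It says that data from the single policy $\kappa$ make the next model accurate for every policy that fits inside $\mathcal C$ after scaling.

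**Lemma 4.3.** *Assume $\mathcal E$, and let $P'$ be the model fitted after batch $k\le K$, with values $V'_\ell$. Let $\pi$ be a policy such that $\theta q^{\hat P,\pi}\le q$ entrywise, for some $q\in\mathcal C$ and $\theta\in(0,1]$. Then for every $\ell$,*
$$|V'_\ell(\pi)-V_\ell(\pi)|\le\frac1\theta\left(132\,dH^2\rho^2+56H\sqrt{\frac{dA\beta\lambda}{n_k}}\right).$$

*Proof.* We first record what the second round achieves in $\hat P$. By step 2, every $y\in\mathcal C$ satisfies
$$y_h(s)\le\nu_h(s)\le8dH\,\bar q_h(s),\qquad\text{and}\qquad\sum_s\nu_h(s)=4d.\tag{5}$$
Thus $y^j/(\nu+W^{j-1})\le1$ entrywise, where we omit the entries with $\nu=0$. Using $x\le2\ln(1+x)$ on $[0,1]$ and telescoping,
$$\sum_{j=1}^J\langle y^j,u^{j-1}\rangle\le2\sum_{h,s,a}\nu_h(s)\ln\frac{\nu_h(s)+W_h^J(s,a)}{\nu_h(s)}\le8dAH\lambda .$$
Each $y^j$ is a half-maximizer and $u^{j-1}\ge u^J$, so $J\langle q,u^J\rangle\le16dAH\lambda$. Let $z=(\nu+W^J)/J$. Since $q\le\nu$,
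$$\sum_{h,s,a}\frac{q_h(s,a)^2}{z_h(s,a)}\le16dAH\lambda,\qquad\text{and also}\qquad z\le\frac\nu J+2\bar q.\tag{6}$$

We now pass to the true model. Let $f_h(s,a)\le1$ be the total variation distance between $P'_h(\cdot\mid s,a)$ and $P_h(\cdot\mid s,a)$. All values-to-go lie in $[0,1]$, so telescoping the Bellman equations gives
$$|V'_\ell(\pi)-V_\ell(\pi)|\le\sum_{h,s,a}p^\pi_h(s,a)f_h(s,a).$$
Call a state *bad at step $h$* if it belongs to one of the sets
$$B_h^1=\{s:p_h^\pi(s)>4q_h^{\hat P,\pi}(s)\},\qquad B_h^2=\{s:\bar q_h(s)>4p_h^\kappa(s)\}.$$
Because $\bar q=q^{\hat P,\kappa}$, inequality (4) gives $p^\pi_h(B_h^1)\le4\rho^2$ and $\bar q_h(B_h^2)\le4\rho^2$. Outside $B_h^1$, (5) gives $p_h^\pi(s)\le32dH\,\bar q_h(s)/\theta$. The bad states therefore contribute at most
$$H\big(4\rho^2+128dH\rho^2/\theta\big)\le132\,dH^2\rho^2/\theta.$$

Both $\pi$ and $\kappa$ are Markov, so their action probabilities at a state are the same in the two models. At the remaining good states we thus have $p^\pi_h(s,a)\le4q_h(s,a)/\theta$ and $\bar q_h(s,a)\le4p_h^\kappa(s,a)$. By (6), (3) and $n_k\le T$,
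$$\sum_{\text{good}}zf^2\le\frac{4dAH}J+8\sum_h\mathbb E^P_\kappa f_h^2\le\frac4T+\frac{8H\beta}{n_k}\le\frac{12H\beta}{n_k}.$$
By Cauchy–Schwarz and (6), the good states contribute at most
$$\frac4\theta\sum_{\text{good}}qf\le\frac4\theta\sqrt{16dAH\lambda\cdot\frac{12H\beta}{n_k}}\le\frac{56H}\theta\sqrt{\frac{dA\beta\lambda}{n_k}}.\qquad∎$$

## 5 Proof of Theorem 3.1

If $\epsilon_*>1/4$, the algorithm is safe and its regret is at most $T\le4\Gamma\sqrt T/\xi$. Assume from now on that $\epsilon_*\le1/4$ and that $\mathcal E$ holds. Then $\epsilon_*\le\epsilon_{k+1}\le\epsilon_k\le1/4$ for all $k$.

We show by induction that the model used to plan batch $k$ is $\epsilon_k$-accurate. For $k=1$, Lemma 4.1 bounds every value error by $\rho\le\xi/40=\xi\epsilon_1/10$.

Suppose the claim holds for some $k\le K$, and fix a policy $\pi$. By part 3 of Lemma 4.2, Lemma 4.3 applies with $1/\theta=3(1+\Delta(\pi)/\epsilon_k)$. Our choices of $\rho$ and $n_k$ make each of its two terms at most $\xi\epsilon_{k+1}/60$. The next model therefore errs on $\pi$ by at most
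$$3\Big(1+\frac{\Delta(\pi)}{\epsilon_k}\Big)\frac{\xi\epsilon_{k+1}}{30}\le\frac{\xi(\epsilon_{k+1}+\Delta(\pi))}{10}.$$
This completes the induction.

The set $\mathcal C$ is convex, so it contains $\bar q$. By part 2 of Lemma 4.2, every episode of batch $k$ is safe and has regret at most $6\epsilon_k$. The warm-up is safe by Lemma 4.1. It remains to add up the regret of the three stages.

- The warm-up costs at most its length, which is
$$O\Big(\frac{\Gamma^2}{\xi^2\min\{\xi,\epsilon_*\}}\Big)=O\Big(\frac{\Gamma\sqrt T}\xi+\frac{\Gamma^2}{\xi^3}\Big).$$
- For $k\le K$, we use $\epsilon_{k+1}^2=\epsilon_k\epsilon_*$ and $dAH^2\beta\le\Gamma^2$. Batch $k$ then costs
$$6\epsilon_kn_k=O\Big(1+\frac{\lambda\Gamma^2}{\xi^2\epsilon_*}\Big)=O\Big(\frac{\lambda\Gamma\sqrt T}\xi\Big).$$
- Since $\epsilon_1/\epsilon_*\le T$, we have $\epsilon_{K+1}=\epsilon_*(\epsilon_1/\epsilon_*)^{2^{-K}}\le2\epsilon_*$. The last batch costs at most $12T\epsilon_*=12\Gamma\sqrt T/\xi$.

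These sum to the stated bound. When $\xi=1$, the condition $\epsilon_*\le1/4$ gives $\Gamma^2\le\Gamma\sqrt T$, so the second term is absorbed. The numbers of batches and likelihood calls can be read off the algorithm, and Appendix D bounds the remaining computation. ∎

### 5.1 Adversarial Rewards

Now suppose that there are no constraints and that the reward changes over time. Before episode $t$, an adversary who knows the history chooses $r^t$ with values in $[0,1/H]$. The learner sees the whole function after the episode. If $V^t$ is the value under $r^t$, the regret is $\max_\pi\sum_t(V^t(\pi)-V^t(\pi_t))$.

**Theorem 5.1.** *In this setting, there is an algorithm that makes polynomially many oracle calls and has regret $O(\Gamma\sqrt T\ln T)$ with probability at least $1-\delta$.*

No policy can be discarded in this setting, so we take a cover of all policies. The warm-up then gives one fixed measure $\nu$ that dominates every true state distribution outside a set of mass $O(\rho^2)$. The ratio of $\nu$ to the estimated past visits serves as an exploration bonus, which removes the need for random actions after the warm-up. Appendix C gives the algorithm and the proof.

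## 6 Disc, Limitations and Future Directions

### 6.1 Unknown Rewards

We assumed in Theorem 3.1 that the rewards are known, as is usual for low-rank MDPs. Observed rewards that take finitely many values can be included in the next state, where they become known functions of the state. The theorem then applies with one extra step, provided that the joint kernels have low rank and belong to the model class.

### 6.2 Limitations and Future Directions

Our bounds are optimal in $T$ up to logarithms, but we do not claim optimality in $d$, $H$ or $\xi$. The largest factors come from the warm-up. We also treat planning in a known model as exact, and we require a model class. It would be interesting to obtain the same rate with a class of features alone.

Safety holds in expectation, and during the warm-up this expectation includes the draw from the mixed policy. Unlike Schiffer and Zhang (2025), we need a baseline with positive slack. Finally, Theorem 5.1 does not handle constraints or bandit feedback on the rewards. We leave both extensions open.

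## A Two Standard Estimates

**Lemma A.1.** $\Pr(\mathcal E)\ge1-\delta$.

*Proof.* Fix $h$ and $M_h\in\mathcal M_h$. Let $R_\tau$ be the likelihood ratio of $M_h$ to $P_h$ on the step-$h$ transition of episode $\tau$, and let $e_\tau=\mathbb E^P_{\pi_\tau}D_h(M,P)^2$. Given the past, $\sqrt{R_\tau}$ has mean $1-e_\tau/2\le\exp(-e_\tau/2)$. Hence $\prod_{\tau\le t}\sqrt{R_\tau}\exp(e_\tau/2)$ is a nonnegative supermartingale.

By Ville's inequality and a union bound, with probability at least $1-\delta$ all of these processes stay below $NH/\delta$. A likelihood maximizer has $\prod_{\tau\le t} R_\tau\ge1$, which gives (3). ∎

**Lemma A.2.** *For any models $M,M'$ and any policy $\pi$,*
$$\mathrm{dist}_\pi(M,M')\le\sum_h\sqrt{\mathbb E^M_\pi D_h(M,M')^2}.$$
*In particular, $\mathrm{dist}_\pi(M,M')^2\le H\sum_h\mathbb E^M_\pi D_h(M,M')^2$.*

*Proof.* Let $M^{(h)}$ use $M$ at steps $1,\dots,h$ and $M'$ afterwards. Under $M^{(h)}$ and $M^{(h-1)}$, the trajectory has the same law up to $a_h$ and the same conditional law after $s_{h+1}$. The squared distance between them is therefore $\mathbb E^M_\pi D_h(M,M')^2$. Now apply the triangle inequality, and then Cauchy–Schwarz. ∎

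## B Proof of Lemma 4.1

The length is $H\lceil dn/\xi\rceil$, which has the stated order. Since $c_\ell+\xi\le1$, each mixed policy has $V_\ell\ge(1-\xi)(c_\ell+\xi)\ge c_\ell$. The warm-up is therefore safe.

Assume $\mathcal E$, and set $\gamma=\beta/n$ and $\alpha=128(A+H^2)\gamma$. Let $\bar M$ be the final model $(\bar P_1,\dots,\bar P_H)$, stopped outside $G_1,\dots,G_H$. For any model $M$, let $M^\dagger$ be $M$ stopped outside the same sets. Let $w_h(s)=\sum_ip_h^{\pi^{h,i}}(s)$, and write $w_h(g)=\sum_sw_h(s)g(s)$. We use the same notation for other measures.

Batch $h$ gives each $\pi^{h,i}$ total weight at least $n$. By (3), every model $M$ fitted after that batch satisfies
$$\sum_i\mathbb E^P_{\pi^{h,i}}D_j(M,P)^2\le\gamma\qquad\text{for all }j.\tag{7}$$
Apply this to the model $\tilde P$ fitted in batch $h$. Lemma A.2 and (1) show that, for every $g:\mathcal S\to[0,1]$,
$$\tilde w_h(g)\le2w_h(g)+2H^2\gamma,\qquad w_h(g)\le2\tilde w_h(g)+2H^2\gamma.\tag{8}$$

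**Step 1: the stopped models are close.** Let $M$ be fitted after batch $h$, and let $g(s)=\frac12\max_aD_h(M,P)^2(s,a)\in[0,1]$. The policies $\pi^{h,i}$ act uniformly at step $h$, so (7) gives $w_h(g)\le A\gamma/2$. For any policy $\pi$, the cover property, the definition of $G_h$, and (8) give
$$\mathbb E^{\bar M}_\pi\big[\mathbf 1\{s_h\in G_h\}D_h(M,P)^2\big]\le8m_h(\mathbf 1_{G_h}g)\le64\tilde w_h(g)\le64(A+2H^2)\gamma\le\alpha.$$
This bound does not involve the errors of $\bar M$ at earlier steps, which is why errors do not compound across layers.

The bound applies both to $\bar P_h$ and to $\hat P_h$. All stopped models have the same transitions outside $G_h$. Lemma A.2, with expectations in $\bar M$, and the triangle inequality for $D_h$ therefore give
$$\mathrm{dist}_\pi(\bar M,P^\dagger)\le H\sqrt\alpha,\qquad\mathrm{dist}_\pi(\bar M,\hat P^\dagger)\le2H\sqrt\alpha.\tag{9}$$

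**Step 2: stopping is rare.** Let $B=\mathcal S\setminus G_h$. Stopping can only reduce the probability that $s_h\in B$. Applying (1) and (9) to each $\pi^{h,i}$, and then using (8), we get
$$m_h(B)\le2w_h(B)+2dH^2\alpha\le4\tilde w_h(B)+4H^2\gamma+2dH^2\alpha\le\tfrac12m_h(B)+3dH^2\alpha.$$
The last inequality uses $\tilde w_h<m_h/8$ on $B$. Thus $m_h(B)\le6dH^2\alpha$. By the cover property and a union bound over $h$, every policy reaches $\dagger$ in $\bar M$ with probability at most $24dH^3\alpha$.

**Step 3: removing the stopping.** Fix $\pi$ and $M\in\{P,\hat P\}$. Let $x$ be the probability of reaching $\dagger$ in $M^\dagger$. By (1), (9) and Step 2,
$$\sqrt x\le\sqrt{24dH^3\alpha}+2H\sqrt\alpha\le7\sqrt{dH^3\alpha}.$$
The laws under $M$ and $M^\dagger$ agree on the trajectories that stay in the sets $G_h$. Their remaining parts have disjoint supports and mass $x$ each. Hence $\mathrm{dist}_\pi(M,M^\dagger)=\sqrt{2x}\le10\sqrt{dH^3\alpha}$. Combining this with (9) and the choice of $n$,
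$$\mathrm{dist}_\pi(\hat P,P)\le23\sqrt{dH^3\alpha}\le\rho,$$
because $23^2\cdot128<2^{17}$. ∎

## C Proof of Theorem 5.1

The policy update and regret decomposition follow Cai et al. (2020). Running a warm-up before policy optimization was proposed by Sherman et al. (2024) for known features.

We may assume $T\ge\Gamma^2$, since otherwise the bound is trivial. Set $\rho^2=\Gamma/(H\sqrt T)$ and $\eta=4+H\sqrt{\beta T/(dA)}$.

**The algorithm.** Run Algorithm 2 with $\xi=1$. In the last fitted model, compute a cover $q^{h,1},\dots,q^{h,d}$ of all policies at each step $h$, and fix $\nu_h(s)=4\sum_iq_h^{h,i}(s)$.

Number the remaining episodes from $t=1$, and let $\pi_1$ be uniform. Before episode $t$, fit a model $\hat P^t$ and define
$$\hat W^t=\sum_{\tau<t}q^{\hat P^t,\pi_\tau},\qquad b_h^t(s,a)=\min\Big\{1,\frac{\eta\nu_h(s)}{\hat W^t_h(s,a)}\Big\},$$
with $b^t=1$ where $\hat W^t=0$. Play $\pi_t$ and observe $r^t$. Starting from $U^t_{H+1}=0$, compute
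$$Q_h^t=\min\Big\{\frac{H-h+1}H,\ r_h^t+b_h^t+\hat P_h^tU_{h+1}^t\Big\},\qquad U_h^t(s)=\sum_a\pi_{t,h}(a\mid s)Q_h^t(s,a).$$
Then set $\pi_{t+1,h}(a\mid s)\propto\pi_{t,h}(a\mid s)\exp\big(\sqrt{8\ln(A)/T}\,Q^t_h(s,a)\big)$.

**Regret decomposition.** Assume $\mathcal E$. All expectations below are in $P$. Let $f_h^t$ be the total variation error of $\hat P^t_h$, and let $\iota_h^t=r_h^t+P_hU^t_{h+1}-Q_h^t$. Considering the two cases of the minimum shows that
$$\iota^t\le(f^t-b^t)^+,\qquad-\iota^t\le b^t+f^t\le2b^t+(f^t-b^t)^+.$$
For every policy $\pi$, telescoping gives
$$V^t(\pi)-U_1^t(s_1)=\sum_h\mathbb E_\pi\big[Q_h^t(s_h,a_h)-U_h^t(s_h)+\iota_h^t(s_h,a_h)\big].$$
For $\pi=\pi_t$, the terms $Q^t_h-U^t_h$ have mean zero. For a fixed $\pi$, their sum over $t$ and $h$ is at most $H\sqrt{T\ln A}$, by the exponential weights bound at each state. The regret against $\pi$ after the warm-up is therefore at most
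$$H\sqrt{T\ln A}+\sum_{t,h}\Big(\mathbb E_\pi(f_h^t-b_h^t)^++\mathbb E_{\pi_t}(f_h^t-b_h^t)^++2\,\mathbb E_{\pi_t}b_h^t\Big).\tag{10}$$

Fix $h$ and drop it from the notation. Let $W^t=\sum_{\tau<t}p^{\pi_\tau}$. By (1), (3) and Lemma A.2, every $g(s,a)\in[0,1]$ satisfies
$$\hat W^t(g)\le2W^t(g)+2H^2\beta,\qquad W^t(g)\le2\hat W^t(g)+2H^2\beta.\tag{11}$$
By (4) and the cover property, the set $B^\pi=\{s:p^\pi(s)>4\nu(s)\}$ has $p^\pi$-mass at most $4\rho^2$ for every $\pi$. States outside $B^\pi$ with $\nu(s)=0$ have no mass, and we omit them.

**The bonus pays for the model error.** If $b^t=1$, then $(f^t-b^t)^+=0$. Otherwise,
$$(f^t-b^t)^+\le\frac{(f^t)^2}{4b^t}=\frac{\hat W^t\,(f^t)^2}{4\eta\nu}.$$
Splitting on $B^\pi$ and using (11) and (3), we obtain for every policy $\pi$
$$\mathbb E_\pi(f^t-b^t)^+\le4\rho^2+\frac{\hat W^t\big((f^t)^2\big)}\eta\le4\rho^2+\frac{4H^2\beta}\eta.\tag{12}$$

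**The total bonus is small.** Let $F^t=\{(s,a):\hat W^t<W^t/4\}$. Applying (11) to its indicator gives $W^t(F^t)\le4H^2\beta$. Let $v^t=\min\{1,\eta\nu/W^t\}$, with $v^t=1$ where $W^t=0$. Outside $F^t$ we have $b^t\le4v^t$, and on $F^t$ we have $b^t\le1\le v^t+W^t/(\eta\nu)$.

Let $x^t\le4\nu$ be the restriction of $p^{\pi_t}$ to states outside $B^{\pi_t}$. Then
$$\mathbb E_{\pi_t}b^t\le4\rho^2+\frac{16H^2\beta}\eta+4\sum_{s,a}x^t(s,a)v^t(s,a).\tag{13}$$
For a fixed $(s,a)$, we have $v^t\le2\eta\nu/(\eta\nu+\sum_{\tau<t}x^\tau)$ and $x^t\le\eta\nu$. The telescoping argument from Lemma 4.3 gives $\sum_tx^tv^t\le4\eta\nu\ln(1+T)$. Summing over $(s,a)$ gives at most $16\eta dA\ln(1+T)$.

Substitute (12) and (13) into (10), and add the length of the warm-up. The regret is
$$O\Big(\frac{\Gamma^2}{dH^2\rho^2}+H\sqrt{T\ln A}+HT\rho^2+\frac{TH^3\beta}\eta+\eta dAH\ln T\Big)=O(\Gamma\sqrt T\ln T).$$
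Each backup $\hat P^t_hU^t_{h+1}$ is one evaluation call. The other quantities are computed as in Appendix D. ∎

## D Computation

**Lemma D.1.** *A cover of $\mathcal C$ at step $h$ can be computed from $O(d^2\log(2d))$ half-maximizers.*

*Proof.* For $h=1$, any list works. For $h\ge2$, let $x(q)=\sum_{s,a}q_{h-1}(s,a)\phi_{h-1}(s,a)$, so that $q_h(s)=\langle x(q),\mu_{h-1}(s)\rangle$. Let $X=x(\mathcal C)$. We adapt the procedure of Awerbuch and Kleinberg (2008).

Suppose we have independent vectors $x_1,\dots,x_j\in X$, starting with $j=0$. Half-maximize each direction in a basis of their orthogonal complement. If every value is zero, the vectors span $X$. Otherwise we obtain $x_{j+1}\in X$ and a rescaled functional $u_{j+1}$. This functional vanishes on $x_1,\dots,x_j$, equals $1$ at $x_{j+1}$, and satisfies $|u_{j+1}|\le2$ on $X$.

After $k\le d$ steps, the functionals $u_1,\dots,u_k$ are coordinates on the span of $X$. In these coordinates our basis has determinant $1$, and any $k$ vectors of $X$ have determinant at most $2^kk!$ in absolute value.

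Next, half-maximize each coefficient with respect to the current basis. If some value exceeds $2$ in absolute value, swap that point into the basis and repeat. Each swap more than doubles the absolute determinant, so there are $O(d\log(2d))$ swaps. At the end, every point of $X$ has coefficients in $[-4,4]$. Each $\langle x_i,\mu_{h-1}(s)\rangle$ is a probability and hence nonnegative, so the corresponding points of $\mathcal C$ form a cover. Pad the list arbitrarily to length $d$. ∎

When $\mathcal C=\mathcal Q(M)$, two planning calls give an exact maximizer of $|\langle u,q\rangle|$, and it comes from a deterministic policy. The next lemma handles constraints.

**Lemma D.2.** *Let $\mathcal C=\{q\in\mathcal Q(M):g_1(q),\dots,g_k(q)\ge0\}$, where the $g_j$ are affine and $|g_j|\le2$. Suppose we know $q^\circ\in\mathcal Q(M)$ with $g_j(q^\circ)\ge\sigma$ for all $j$, where $\sigma\in(0,1]$. Let $u$ be linear with $|u|\le1$ on $\mathcal Q(M)$, and let $\tau\in(0,1]$. Then $\mathrm{poly}(k,1/\sigma,1/\tau)$ planning calls find $q\in\mathcal C$ with $u(q)\ge\max_{\mathcal C}u-\tau$. A half-maximizer takes $\mathrm{poly}(k,1/\sigma)$ calls.*

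*Proof.* Let $\zeta=\sigma\tau/8$. For each $v\in\{-1,-1+\zeta,\dots\}\cap[-1,1]$, define
$$\Psi_v(q)=\min\{g_1(q),\dots,g_k(q),u(q)-v\}.$$
Run exponential weights over these $k+1$ functions against best responses from the planner. After $O(\zeta^{-2}\log(k+2))$ rounds, the average response $q_v$ has $\Psi_v(q_v)\ge\max\Psi_v-\zeta$ (Freund and Schapire, 1999).

Take the largest $v$ with $\Psi_v(q_v)\ge-\zeta$. Every grid point $v\le\max_{\mathcal C}u$ passes this test, so $u(q_v)\ge\max_{\mathcal C}u-2\zeta$. The point $(1-\zeta/\sigma)q_v+(\zeta/\sigma)q^\circ$ lies in $\mathcal C$ and is within $2\zeta+2\zeta/\sigma\le\tau$ of optimal.

For a half-maximizer, rescale so that $\max_{\mathcal Q(M)}|u|=1$; if this maximum is zero, return $q^\circ$. The set $\mathcal C$ contains $q^\circ$ and all of $(1-\sigma/3)q^\circ+(\sigma/3)\mathcal Q(M)$. Hence $\max_{\mathcal C}|u|\ge\sigma/6$. Apply the first part to $u$ and $-u$ with $\tau=\sigma/12$. ∎

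For LP (2), we take $q^\circ=q^{\hat P,\pi^b}$ and $\sigma=\xi/4$. Lemma 4.2 guarantees this slack on $\mathcal E$. If it ever fails, the algorithm plays the baseline from then on. For the second round, we take $q^\circ=\hat q$ and $\sigma=\xi\epsilon$. In both cases $1/\sigma$ and $1/\tau$ are $O(\sqrt T)$, because $\xi\epsilon\ge\Gamma/\sqrt T$.

Finally, no step enumerates the states. We store each point of $\mathcal Q(M)$ as a weighted list of polynomially many policies. For each policy and step, $d$ evaluation calls give the vector $x(q)$, and then
$$q_h(s,a)=\langle x(q),\mu_{h-1}(s)\rangle\,\pi_h(a\mid s).$$
Thus $\nu$, $u^j$, $\kappa$, the bonuses, and membership in $G_h$ can all be evaluated at any one state in polynomial time.
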